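\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\dd}{\mathrm{d}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\dist}{\mathrm{dist}_X}

\title{A short proof of the $SU(2)$-equivariant asymptotics of Szeg\"{o} kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a holomorphic Hamiltonian action of $SU(2)$ on a polarized projective
manifold, whose moment map has no zeros. Galasso and Paoletti determined the
off-orbit, diagonal and near-diagonal asymptotics of the associated isotypical
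Szeg\"{o} kernels. We derive all three from one localization estimate and one
Hessian computation. The character is written as an average of powers of a
single matrix coefficient. Every element of the stabilizer, central or not,
then gives exactly one non-degenerate stationary point.
\end{abstract}

\section{Introduction}

Let $A$ be a positive Hermitian line bundle over a connected complex projective
manifold $M$ of dimension $d$, and write its curvature as
$-2\imath\,\omega$.\footnote{The introduction of \cite{gp} has
$-2\pi\imath\,\omega$, but the formulae and examples there follow the present
normalization, which is also that of \cite{p3}.}
The unit circle bundle $p:X\to M$ of $A^\vee$ carries the connection form
$\alpha$, the volume form $(2\pi)^{-1}\alpha\wedge p^*\dd V_M$, where
$\dd V_M=\omega^d/d!$, and the Riemannian distance $\dist$ determined by
$\alpha$ and the K\"{a}hler metric. The Szeg\"{o} projector $\Pi$ is the
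orthogonal projector of $L^2(X)$ onto the Hardy space $H(X)$.

Let $G=SU(2)$ act holomorphically on $M$ and $A$, preserving the metric. We
identify $\mathfrak{g}=\mathfrak{su}(2)$ with its dual by
$\langle\xi,\eta\rangle=-\mathrm{trace}(\xi\eta)$. The action on $X$ preserves
$\alpha$, and is related to the equivariant moment map $\Phi:M\to\mathfrak{g}$ by
\begin{equation}\label{eqn:lift}
\alpha(\xi_X)=-\langle\Phi,\xi\rangle\qquad(\xi\in\mathfrak{g}).
\end{equation}
Here $\xi_X$ (and likewise $\xi_M$) is the vector field generated by $\xi$, and
functions on $M$ are also regarded as functions on $X$.
\emph{We assume throughout that $\Phi$ has no zeros.}

For $n\ge1$ let $V_n=\mathrm{Sym}^{n-1}(\mathbb{C}^2)$, with character $\chi_n$.
Let $H(X)_n$ be the $V_n$-isotypical subspace of $H(X)$, and $\Pi_n(x,y)$ the
kernel of the orthogonal projector onto it. The asymptotics of $\Pi_n$ for
$n=k\nu\to+\infty$ were found by Galasso and Paoletti \cite{gp}, after the case
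of tori had been treated in \cite{p1}, \cite{p2}. Our purpose is to give a
simpler proof of their results. Like them, we follow the method of Zelditch
\cite{z} and Shiffman and Zelditch \cite{sz}, which starts from the parametrix of
Boutet de Monvel and Sj\"{o}strand \cite{bs}.

The proof in \cite{gp} uses the Weyl formulae, and hence the map
$G/T\times T\to G$, which is singular over $\pm I_2$. Central elements of the
stabilizer are handled by a partial integration on $G/T$ with boundary terms,
and the other elements by a separate computation. Both cases involve shrinking
cut-offs and inductions on degrees and parities. Paoletti \cite{p3} later
simplified part of the argument, and extended it to more general compact groups,
by means of the Kirillov character formula. For $SU(2)$, however, the expansion
in \cite{p3} requires a trivial stabilizer and displacements Hermitian orthogonal
to the orbit, and for Theorem \ref{thm:decay} below that paper refers back to
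\cite{gp}.

We keep from \cite{p3} the idea of replacing the character by an integral over a
coadjoint orbit, but use a different integral (Lemma \ref{lem:laplace}), valid on
the whole group. It is classical: it is Laplace's integral for ultraspherical
polynomials, and also the formula for a trace in terms of coherent states
\cite{per}. Its role is close to that of the shifting trick of \cite{gs}, which
is used in \cite{g} for a related dimension count. The resulting phase is
non-degenerate, so the standard stationary phase lemma for complex phases with
parameters applies directly, as it does for circle actions in \cite{ks} and
\cite{p2}. No result of \cite{gp} or \cite{p3} is used.

The first result says that $\Pi_n$ concentrates along the orbits.

\begin{thm}\label{thm:decay}
Given $C,\epsilon>0$, the estimate $\Pi_n(x,y)=O(n^{-\infty})$ holds uniformly on
the set where $\dist(x,G\cdot y)\ge C\,n^{\epsilon-1/2}$.
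\end{thm}

The other statements need some notation. Put
$\beta=\mathrm{diag}(\imath,-\imath)$ and $T=e^{\mathbb{R}\beta}$. There are
unique $\lambda(x)>0$ and $h_xT\in G/T$, both smooth in $x$, such that
$$
\Phi(x)=\lambda(x)\,\Ad_{h_x}\beta .
$$
The stabilizer $G_x$ of $x\in X$ fixes $\Phi(x)$, so it lies in the circle
$h_xTh_x^{-1}$. By (\ref{eqn:lift}) that circle does not fix $x$. Hence $G_x$ is
always finite, and we write its elements as
$$
g=h_x\,e^{\vartheta_g\beta}\,h_x^{-1},\qquad
\vartheta_g\in\mathbb{R}/2\pi\mathbb{Z}.
$$

\begin{defn}\label{defn:D}
For $w\in\mathbb{C}$ let $\ww\in\mathbb{R}^2$ be the corresponding column vector.
Define $E(w)\in\mathfrak{g}$ and a real symmetric matrix $\Gamma_x$ by
$$
E(w)=\begin{pmatrix}0&-\overline{w}\\ w&0\end{pmatrix},\qquad
\big\|\big(\Ad_{h_x}E(w)\big)_M(p(x))\big\|^2=2\lambda(x)\;\ww^t\,\Gamma_x\,\ww .
$$
Let $D_x:\mathbb{R}\to\mathbb{C}^*$ be the continuous function such that
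$$
D_x(\vartheta)^2=\det\big(\cos\vartheta\,I_2+\imath\sin\vartheta\,\Gamma_x\big),
\qquad D_x(0)=1 .
$$
\end{defn}

The eigenvalues $\gamma_1,\gamma_2$ of $\Gamma_x$ do not depend on the choice of
$h_x$ in its coset. They are positive, because $\xi_M(m)=0$ implies
$[\xi,\Phi(m)]=0$. Each factor $\cos\vartheta+\imath\gamma_j\sin\vartheta$ thus
runs counterclockwise along an ellipse centered at $0$. It follows that $D_x$ is
well defined and that $D_x(\vartheta+\pi)=-D_x(\vartheta)$.

\begin{thm}\label{thm:diagonal}
For every $x\in X$, as $n\to+\infty$,
$$
\Pi_n(x,x)\sim\frac{1}{2\lambda(x)}\left(\frac{n}{2\pi\lambda(x)}\right)^d
\sum_{g\in G_x}\frac{e^{\imath n\vartheta_g}}{D_x(\vartheta_g)}
\Big[1+\sum_{j\ge1}n^{-j}B_{\vartheta_g,j}(x)\Big].
$$
The functions $B_{\vartheta,j}$ are smooth on $M$, and
$B_{-\vartheta,j}=\overline{B_{\vartheta,j}}$.
\end{thm}

Near the diagonal we use Heisenberg local coordinates $x+(\theta,\vv)$ centered
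at $x$ \cite{sz}, where $\theta$ is the fiber angle and $\vv\in T_mM$, $m=p(x)$.
We write $x+\vv$ for $x+(0,\vv)$, denote by $\vv^{(g)}$ the image of $\vv$ under
the differential of $g\in G_x$, and set
$$
\psi_2(\vv_1,\vv_2)=-\imath\,\omega_m(\vv_1,\vv_2)-\tfrac12\|\vv_1-\vv_2\|^2 .
$$

\begin{thm}\label{thm:scaling}
Suppose $G_x\subseteq\{\pm I_2\}$. Fix Heisenberg local coordinates centered at
$x$, and constants $C>0$ and $\epsilon\in(0,1/6)$. Uniformly for
$\|\vv_1\|,\|\vv_2\|\le C\,n^\epsilon$,
\begin{multline*}
\Pi_n\Big(x+\frac{\vv_1}{\sqrt n},\,x+\frac{\vv_2}{\sqrt n}\Big)
\sim\frac{1}{2\lambda(x)}\left(\frac{n}{2\pi\lambda(x)}\right)^d\\
\cdot\sum_{g\in G_x}e^{\imath(n-1)\vartheta_g}\,
e^{\psi_2(\vv_1^{(g)},\vv_2)/(2\lambda(x))}
\Big[1+\sum_{j\ge1}n^{-j/2}A_{gj}\big(x;\vv_1^{(g)},\vv_2\big)\Big],
\end{multline*}
with polynomials $A_{gj}(x;\cdot,\cdot)$ of degree at most $3j$ and parity
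$(-1)^j$. Precisely, equality holds up to $O(n^{-\infty})$ when the terms with
$j\ge N$ in each bracket are replaced by a remainder
$O\big(n^{-N/2}(1+\|\vv_1\|+\|\vv_2\|)^{3N}\big)$.
\end{thm}

\begin{cor}\label{cor:dim}
If the action on $X$ is generically free, then
$$
\lim_{n\to+\infty}\Big(\frac{\pi}{n}\Big)^d\dim H(X)_n
=\int_M(2\lambda)^{-(d+1)}\,\dd V_M .
$$
\end{cor}

On setting $n=k\nu$ and replacing $\vv_j$ by $\sqrt{\nu}\,\vv_j$, one obtains
Theorems 1.1--1.3 and Corollary 1.1 of \cite{gp}, subject to the following
remark. The hypothesis made there that the $\vv_j$ be transverse to the orbit is
not needed.

\begin{rem}\label{rem:compare}
In Theorem \ref{thm:diagonal}, a central $g$ has
$e^{\imath n\vartheta_g}/D_x(\vartheta_g)=e^{\imath(1-n)\vartheta_g}$ and real
$B_{\vartheta_g,j}$, as in \cite{gp}. For non-central $g$, with
$\vartheta=\vartheta_g$, the result in \cite{gp} is expressed through a matrix
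$\mathcal{B}=\mathcal{C}+4\imath\lambda\sin(2\vartheta)I_2$. Take for
$\mathcal{C}$ the matrix of the quadratic form
$w\mapsto\|(\Ad_{h_x}(\Ad_{e^{-\vartheta\beta}}-\mathrm{id})E(w))_M\|^2$. It is
orthogonally conjugate to $8\lambda\sin^2\vartheta\,\Gamma_x$, so
$\sqrt{\det\mathcal{B}}=8\imath\lambda\sin\vartheta\,\overline{D_x(\vartheta)}$;
the sign is checked at $\vartheta=\pm\pi/2$. The leading contribution of the pair
$g,g^{-1}$ is therefore
$$
8\left(\frac{n}{2\pi\lambda}\right)^d
\Re\left(\frac{\imath\sin\vartheta\;e^{-\imath n\vartheta}}
{\sqrt{\det\mathcal{B}}}\right).
$$
This is the formula of \cite[Theorem 1.2]{gp}, after the following corrections to
the arXiv version. The central term should be summed over the central elements of
$G_x$ only. The factor $1/2$ in the definition of $\mathcal{C}$ should be omitted.
The constant $4\pi D_{G/T}=4$ should be $8\pi D_{G/T}=8$, as it is at the end of
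the proof given there. Finally, the lower order terms also carry the factors
$e^{\pm\imath n\vartheta}$. Example \ref{exmp:P1} shows that the printed constants
do need correcting.
\end{rem}

\section{An example}

\begin{exmp}\label{exmp:P1}
Let $M=\mathbb{P}^1$ and $A=\mathcal{O}(r)$, $r\ge1$. Then $X$ is homogeneous, of
volume $\pi r$, and $H(X)=\bigoplus_{l\ge0}V_{lr+1}$. Hence $\Pi_n(x,x)$ equals
$n/(\pi r)$ if $r$ divides $n-1$, and vanishes otherwise. Here $\lambda=r/2$,
$\Gamma_x=I_2$, $D_x(\vartheta)=e^{\imath\vartheta}$, and $G_x$ is cyclic of
order $r$. The leading term in Theorem \ref{thm:diagonal} is
$$
\frac1r\cdot\frac{n}{\pi r}\sum_{j=0}^{r-1}e^{2\pi\imath(n-1)j/r},
$$
which is the exact value. For $r=4$ the non-central pair contributes
$(n/8\pi)\sin(n\pi/2)$, while the uncorrected constants would give a quarter of
this.
\end{exmp}

\section{Preliminaries}

The results we quote are collected in \S\ref{sctn:szego} and \S\ref{sctn:sp}. The
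symbol $R_j$ stands for a smooth function vanishing to order $j$ at the origin.
The invariant probability measures on $G$ and $\mathbb{P}^1$ are $\dd g$ and
$\dd z$.

\subsection{The Szeg\"{o} kernel}\label{sctn:szego}

By \cite{bs}, in the form given in \cite{z} and \cite[\S3]{sz}, up to a smooth
kernel we have
\begin{equation}\label{eqn:BS}
\Pi(x,y)=\int_0^{+\infty}e^{\imath u\psi(x,y)}\,s(x,y,u)\,\dd u .
\end{equation}
Here $s\sim\sum_{j\ge0}u^{d-j}s_j(x,y)$ is a classical symbol with
$s_0(x,x)=\pi^{-d}$, which we may take to vanish for $u\le1$. The function $\psi$
is smooth on $X\times X$, and for some $c_0>0$
\begin{equation}\label{eqn:psi}
\psi(x,x)=0,\qquad \dd_{(x,x)}\psi=(\alpha_x,-\alpha_x),\qquad
\Im\psi(x,y)\ge c_0\,\dist(x,y)^2 .
\end{equation}
In Heisenberg local coordinates,
\begin{equation}\label{eqn:psiHLC}
\imath\psi\big(x+(\theta_1,\vv_1),x+(\theta_2,\vv_2)\big)
=\imath(\theta_1-\theta_2)-\tfrac12(\theta_1-\theta_2)^2
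+\psi_2(\vv_1,\vv_2)+R_3 .
\end{equation}

\subsection{Stationary phase}\label{sctn:sp}

Let $f$ be smooth, with $\Re f\le0$. We call a point \emph{stationary} if
$\Re f=0$ and $\dd f=0$ there. If $a$ is supported in a fixed compact set, and
$|\dd f|^2-\Re f\ge\delta>0$ on its support, then \cite[Theorem 7.7.1]{h}
\begin{equation}\label{eqn:NS}
\Big|\int e^{\tau f}a\Big|\le C_N\,\tau^{-N}\|a\|_{\mathcal{C}^N}
\qquad(\tau>0).
\end{equation}
For given $\delta$, the constant is uniform for $f$ in a bounded subset of
$\mathcal{C}^{N+1}$.

Next let $F(P,y)$ be smooth near the origin of $\mathbb{R}^r\times\mathbb{R}^l$.
Assume that $\Re F\le0$, $F(0,0)=0$, $\partial_PF(0,0)=0$, and that
$S=-\partial_P^2F(0,0)$ is invertible. Let
$a(P,y;n)\sim\sum_{j\ge0}n^{-j}a_j(P,y)$ be a smooth amplitude vanishing for $P$
outside a sufficiently small ball. By \cite[\S2]{ms}, or
\cite[Theorems 7.7.5 and 7.7.12, Lemma 7.7.8]{h}, uniformly for $y$ near $0$,
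\begin{equation}\label{eqn:SP}
\int e^{nF(P,y)}a(P,y;n)\,\dd P
=\frac{(2\pi/n)^{r/2}}{\sqrt{\det S}}\;e^{n\Psi(y)}\,b(y;n)+O(n^{-\infty}),
\end{equation}
where $b\sim\sum_{j\ge0}n^{-j}b_j(y)$, and the following hold.
\begin{enumerate}
\item[(a)] $\Psi$ is smooth and $\Re\Psi\le0$. Its Taylor series at $0$ is that
of $F(P(y),y)$, where $P(y)$ is the complex formal power series solving
$\partial_PF=0$, $P(0)=0$.
\item[(b)] The $b_j$ are smooth and $b_0(0)=a_0(0,0)$. Each $b_j(0)$ is a
universal polynomial in the entries of $S^{-1}$ and the derivatives of
$F,a_0,\dots,a_j$ at the origin.
\item[(c)] The square root is continuous on the set of invertible symmetric
matrices with $\Re S\ge0$, and
$(2\pi)^{r/2}/\sqrt{\det S}=\int e^{-P^tSP/2}\,\dd P$ when $\Re S>0$.
\end{enumerate}

\subsection{Laplace's formula for the character}

Let $(\cdot,\cdot)$ be the standard Hermitian product on $\mathbb{C}^2$, linear in
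the first entry. For $g\in G$ and $[z]\in\mathbb{P}^1$ set
$$
c(g,z)=(gz,z)/(z,z).
$$
Then $|c|\le1$, with equality exactly when $gz=c\,z$.

\begin{lem}\label{lem:laplace}
For every $g\in G$,\quad
$\displaystyle\chi_n(g)=n\int_{\mathbb{P}^1}c(g,z)^{n-1}\,\dd z$.
\end{lem}

\begin{proof}
Both sides are class functions, so let $g=e^{\vartheta\beta}$. For a unit vector
$z$ we have $c=\cos\vartheta+\imath\tau\sin\vartheta$, where
$\tau=|z_0|^2-|z_1|^2$ is the height function on $\mathbb{P}^1=S^2$. The height is
uniformly distributed on $[-1,1]$, and
$$
\frac n2\int_{-1}^1(\cos\vartheta+\imath\tau\sin\vartheta)^{n-1}\,\dd\tau
=\frac{\sin n\vartheta}{\sin\vartheta}=\chi_n(g).\qedhere
$$
\end{proof}

\subsection{The action in Heisenberg local coordinates}

The next lemma is a weak form of \cite[Corollary 2.2]{p1}; we include a proof.

\begin{lem}\label{lem:HLC}
Let $g\in G_x$ and $m=p(x)$. For small $\xi\in\mathfrak{g}$ and
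$\vv=(\vv_1,\vv_2)$,
\begin{align*}
\imath\psi\big(e^\xi g\,(x+\vv_1),x+\vv_2\big)
={}&-\imath\langle\Phi(x),\xi\rangle-\tfrac12\langle\Phi(x),\xi\rangle^2
-\tfrac12\|\xi_M(m)\|^2\\
&+\psi_2\big(\vv_1^{(g)},\vv_2\big)+\ell(\xi,\vv)+R_3(\xi,\vv),
\end{align*}
where $\ell$ is bilinear over $\mathbb{R}$.
\end{lem}

\begin{proof}
Since $\ell$ is unspecified, it is enough to treat the cases $\vv=0$ and $\xi=0$.
By (\ref{eqn:psi}) and (\ref{eqn:psiHLC}), at the point $x+(\theta,\mathbf{y})$ we
have $\alpha=\dd\theta+\omega_m(\mathbf{y},\dd\mathbf{y})+R_2$. Along any smooth
curve $\tau\mapsto x+(\theta(\tau),\mathbf{y}(\tau))$ starting at $x$ we have
$\omega_m(\mathbf{y},\dot{\mathbf{y}})=O(\tau^2)$. So the value of $\alpha$ on the
velocity is $\dot\theta+O(\tau^2)$.

For the curve $e^{\tau\xi}x$ this value is the constant
$-\langle\Phi(x),\xi\rangle$. For the curve $g\,(x+\tau\vv_1)$ it is the same as
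for $x+\tau\vv_1$, namely $O(\tau^2)$. Therefore
$$
e^\xi x=x+\big(-\langle\Phi(x),\xi\rangle+R_3,\ \xi_M(m)+R_2\big),\qquad
g\,(x+\vv_1)=x+\big(R_3,\ \vv_1^{(g)}+R_2\big).
$$
Now substitute in (\ref{eqn:psiHLC}).
\end{proof}

\subsection{Reduction to a compact domain}

Composing $\Pi$ with the isotypical projector gives
$$
\Pi_n(y_1,y_2)=n\int_G\chi_n(g)\,\Pi(gy_1,y_2)\,\dd g .
$$
A smooth kernel in place of $\Pi$ contributes $O(n^{-\infty})$ uniformly, because
$\chi_n$ is an $L^2$-normalized eigenfunction of the Laplacian of $G=S^3$, with
eigenvalue $n^2-1$. Insert (\ref{eqn:BS}) and Lemma \ref{lem:laplace}, and replace
$u$ by $nu$. Up to $O(n^{-\infty})$, the kernel $\Pi_n(y_1,y_2)$ equals
\begin{equation}\label{eqn:main}
n^3\int_0^{+\infty}\!\dd u\int_{\mathbb{P}^1}\!\dd z\int_G\dd g\;
c(g,z)^{n-1}\,e^{\imath nu\psi(gy_1,y_2)}\,s(gy_1,y_2,nu).
\end{equation}
The estimates below show that the inner integral decreases rapidly in $u$,
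uniformly in $(y_1,y_2,z)$. So this identity of distributions holds pointwise.

For a compact set $K\subseteq X\times X$ define the compact set
$$
\Sigma_K=\Big\{\Big(\frac{1}{2\lambda(y_2)},\,g,\,[h_{y_2}e_1]\Big)\,:\,
(y_1,y_2)\in K,\ gy_1=y_2\Big\}\subset(0,+\infty)\times G\times\mathbb{P}^1,
$$
where $e_1=(1,0)$.

\begin{prop}\label{prop:cutoff}
Let $\rho\in\mathcal{C}^\infty_c\big((0,+\infty)\times G\times\mathbb{P}^1\big)$
equal $1$ near $\Sigma_K$. Inserting $\rho$ in the integrand changes
(\ref{eqn:main}) by $O(n^{-\infty})$, uniformly on $K$.
\end{prop}

\begin{proof}
We insert $1-\rho$ and apply (\ref{eqn:NS}) to the integral over $G$, with all
other variables as parameters. Derivatives on $G$ are taken along the curves
$e^{\tau\xi}g$. By a fixed finite partition of unity on $G\times\mathbb{P}^1$, we
may assume that near the support either $|c|\le1/2$, or $c$ has a smooth
logarithm.

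In the first case take $f=\imath\psi(gy_1,y_2)$ and $\tau=nu$. If $\Re f=0$ then
$gy_1=y_2$, and then $\dd f=-\imath\Phi(y_2)\neq0$ by (\ref{eqn:lift}) and
(\ref{eqn:psi}). So $f$ has no stationary point, and compactness provides a
uniform $\delta$. Regarding $c^{n-1}$ as part of the amplitude, we find that the
integral over $G$ is $O\big(n^N2^{-n}(nu)^{d-N}\big)$. It vanishes for $nu\le1$.

In the second case take
$$
f=\frac{\imath u\,\psi(gy_1,y_2)+\log c(g,z)}{1+u},\qquad\tau=n(1+u).
$$
This family of phases extends continuously to $u\in[0,+\infty]$. We have just seen
that it has no stationary point for $u=+\infty$. At a stationary point with
$u<+\infty$ we have $|c|=1$, so $gz=c\,z$. Writing $z=he_1$ with $h\in G$, we get
$$
\dd\log c\,(\xi)=(\xi z,z)=\tfrac{\imath}{2}\langle\Ad_h\beta,\xi\rangle .
$$
This excludes $u=0$. For $0<u<+\infty$ we also have $gy_1=y_2$, and the equation
$\dd f=0$ reads $\Ad_h\beta=2u\,\Phi(y_2)$. Thus all stationary points lie in
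$\Sigma_K$. By compactness of $K\times[0,+\infty]\times G\times\mathbb{P}^1$,
there is a uniform $\delta$ on the support of the integrand. So the integral over
$G$ is $O\big((n+nu)^{d-N}\big)$.

In both cases $N$ is arbitrary, and integration in $u$ and $z$ gives the claim.
\end{proof}

\section{The proofs}

\subsection{Theorem \ref{thm:decay}}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Apply Proposition \ref{prop:cutoff} with $K=X\times X$. On the support of $\rho$
we have $u\ge u_1$ for some $u_1>0$. Since $|c|\le1$ and $G$ acts by isometries,
(\ref{eqn:psi}) gives
$$
|\Pi_n(x,y)|\le C'\,n^{d+3}\,e^{-c_0u_1n\,\dist(x,G\cdot y)^2}+O(n^{-\infty}).
$$
By hypothesis $n\,\dist(x,G\cdot y)^2\ge C^2n^{2\epsilon}$.
\end{proof}

\subsection{An expansion on a fixed neighborhood}

The remaining statements all follow from the next one.

\begin{prop}\label{prop:local}
Every $x\in X$ has a neighborhood $U$ such that, uniformly for
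$y=(y_1,y_2)\in U\times U$,
$$
\Pi_n(y)=\frac{1}{2\lambda(x)}\left(\frac{n}{2\pi\lambda(x)}\right)^d
\sum_{g\in G_x}\frac{e^{\imath n\vartheta_g}}{D_x(\vartheta_g)}\,
e^{n\Psi_g(y)}\,b_g(y;n)+O(n^{-\infty}).
$$
Here $b_g\sim\sum_{j\ge0}n^{-j}b_{gj}$, the functions $\Psi_g$ and $b_{gj}$ are
smooth, $\Re\Psi_g\le0$, $\Psi_g(x,x)=0$ and $b_{g0}(x,x)=1$. If $g=\pm I_2$, then
\begin{equation}\label{eqn:critvalue}
\Psi_g(x+\vv_1,x+\vv_2)
=\frac{\psi_2\big(\vv_1^{(g)},\vv_2\big)}{2\lambda(x)}+R_3(\vv_1,\vv_2).
\end{equation}
\end{prop}

\begin{proof}
Using the columns of $h_x$ as the basis of $\mathbb{C}^2$, we may assume
$h_x=I_2$. Put $\lambda=\lambda(x)$ and $u_0=1/(2\lambda)$. The set
$\Sigma_{\{(x,x)\}}$ consists of the points $(u_0,g,[e_1])$, $g\in G_x$. Choose
cut-offs $\rho_g$ with small disjoint supports, equal to $1$ near these points. If
$U$ is small, Proposition \ref{prop:cutoff} applies to
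$K=\overline U\times\overline U$ and $\rho=\sum_g\rho_g$. We fix $g\in G_x$ and
compute the contribution of $\rho_g$. Write $\vartheta=\vartheta_g$ and
$q=e^{-2\imath\vartheta}$.

\medskip\noindent\emph{The phase.}
Parametrize a neighborhood of $(u_0,g,[e_1])$ by
$$
P=(\sigma,t,w,\zeta)\in\mathbb{R}^2\times\mathbb{C}^2\ \longmapsto\
\big(u_0+\sigma,\ e^\xi g,\ [1:\zeta]\big),\qquad \xi=t\beta+E(w).
$$
At $P=0$ the measures on $G=S^3$ and on $\mathbb{P}^1$ have densities
$1/(2\pi^2)$ and $1/\pi$. So the contribution of $\rho_g$ to (\ref{eqn:main}) is
\begin{equation}\label{eqn:piece}
\frac{n^3\,e^{\imath(n-1)\vartheta}}{2\pi^3}\Big(\frac{nu_0}{\pi}\Big)^d
\int e^{nF(P,y)}\,a(P,y;n)\,\dd P,
\end{equation}
where $a\sim\sum_jn^{-j}a_j$, $a_0(0,x,x)=1$, and
$$
F=\imath(u_0+\sigma)\,\psi(e^\xi g\,y_1,y_2)
+\log\big(e^{-\imath\vartheta}c(e^\xi g,(1,\zeta))\big).
$$
Clearly $\Re F\le0$. From $g\,(1,\zeta)=e^{\imath\vartheta}(1,q\zeta)$ and
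$e^\xi=\big(1-\frac12(t^2+|w|^2)\big)I_2+\xi+R_3$ we get
$$
e^{-\imath\vartheta}c=1+\imath t-\tfrac12(t^2+|w|^2)
+w\overline\zeta-q\overline w\zeta-(1-q)|\zeta|^2+R_3 .
$$
Take the logarithm, and use Lemma \ref{lem:HLC} with
$\langle\Phi(x),\xi\rangle=2\lambda t$. The linear terms cancel, and
\begin{equation}\label{eqn:F}
F(P,x+\vv_1,x+\vv_2)=Q(P)+u_0\,\psi_2\big(\vv_1^{(g)},\vv_2\big)
+u_0\,\ell(\xi,\vv)+R_3(P,\vv),
\end{equation}
where
\begin{equation}\label{eqn:Q}
Q=-2\imath\lambda\sigma t-\lambda t^2-\frac{u_0}{2}\|\xi_M\|^2
+\Big[-\tfrac12|w|^2+w\overline\zeta-q\overline w\zeta-(1-q)|\zeta|^2\Big].
\end{equation}

\medskip\noindent\emph{The Hessian.}
Write $Q=-\frac12P^tSP$ in real coordinates. The variable $\sigma$ occurs only in
the first term of $Q$. Expanding along its row and column gives
$\det S=4\lambda^2\det S'$, where $S'$ is the $(w,\zeta)$-block:
$$
S'=\begin{pmatrix}I_2+\Gamma_x&-L\\-L^t&2(1-q)I_2\end{pmatrix},\qquad
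L=\begin{pmatrix}1-q&-\imath(1+q)\\ \imath(1+q)&1-q\end{pmatrix}.
$$
The lower right block is scalar and $LL^t=-4qI_2$. Hence
$$
\det S'=\det\big(2(1+q)I_2+2(1-q)\Gamma_x\big)
=16\,e^{-2\imath\vartheta}D_x(\vartheta)^2\neq0 .
$$
We claim that, with the branch (c),
\begin{equation}\label{eqn:det}
\sqrt{\det S}=8\lambda\,e^{-\imath\vartheta}D_x(\vartheta).
\end{equation}
Indeed, (\ref{eqn:Q}) and the determinant computation make sense for every real
$\vartheta$. We always have $\Re S\ge0$, because the bracket in (\ref{eqn:Q}) is
the quadratic part of $\log c$ and $|c|\le1$. By continuity it suffices to check
the sign at $\vartheta=0$. There, for $\varepsilon>0$, the integral of
$e^{Q-\varepsilon|P|^2}$ in $(t,w)$ is positive, being a positive multiple of the
Fourier transform of a real Gaussian. So $\sqrt{\det S}>0$, as required.

Now apply (\ref{eqn:SP}) to (\ref{eqn:piece}), with $r=6$. This gives the stated
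expansion, because
$$
\frac{n^3\,e^{\imath(n-1)\vartheta}}{2\pi^3}\cdot
\frac{(2\pi/n)^3}{8\lambda\,e^{-\imath\vartheta}D_x(\vartheta)}
=\frac{e^{\imath n\vartheta}}{2\lambda\,D_x(\vartheta)} .
$$

\medskip\noindent\emph{The critical value.}
By (a), $\Psi_g(x+\vv_1,x+\vv_2)$ is, up to $R_3$, the critical value in
$P\in\mathbb{C}^6$ of the quadratic part of (\ref{eqn:F}). If $g=\pm I_2$ then
$q=1$, and $\sigma,\zeta$ enter that quadratic part only through
$-2\imath\lambda\sigma t+2\imath(w_2\zeta_1-w_1\zeta_2)$, where the indices denote
real coordinates. The critical point therefore has $t=w_1=w_2=0$. At such a point
$Q$ and $\ell$ vanish, which proves (\ref{eqn:critvalue}).
\end{proof}

\subsection{Theorem \ref{thm:scaling}}

\begin{proof}[Proof of Theorem \ref{thm:scaling}]
Take $y_j=x+\vv_j/\sqrt n$ in Proposition \ref{prop:local}. For $g=\pm I_2$ we
have $D_x(\vartheta_g)=e^{\imath\vartheta_g}$. By (\ref{eqn:critvalue}) we obtain
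the stated formula, with the bracket equal to
$$
e^{nR_3(\vv/\sqrt n)}\;b_g\big(x+\vv_1/\sqrt n,\,x+\vv_2/\sqrt n;\,n\big).
$$
Let $\eta=n^{-1/2}(1+\|\vv_1\|+\|\vv_2\|)^3$. It tends to $0$ uniformly, since
$\epsilon<1/6$. By Taylor's formula, modulo $O(\eta^N)$ both $nR_3(\vv/\sqrt n)$
and $b_g-1$ are finite sums of terms $n^{-j/2}H(\vv)$, with $H$ homogeneous and
$$
j\ge1,\qquad \deg H\le3j,\qquad \deg H\equiv j\pmod 2 .
$$
Each such term is $O(\eta^j)$, and the three conditions are preserved under
products. Expanding the exponential to order $N$ finishes the proof.
\end{proof}

\subsection{Theorem \ref{thm:diagonal}}

\begin{proof}[Proof of Theorem \ref{thm:diagonal}]
The expansion is Proposition \ref{prop:local} at $y=(x,x)$, with
$B_{\vartheta_g,j}(x)=b_{gj}(x,x)$. It remains to check how the coefficients
depend on $x$.

The maps $x\mapsto e^{\vartheta\Phi(x)/\lambda(x)}x$ form a smooth circle action
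on $X$, commuting with rotation of the fibers. So far $B_{\vartheta,j}$ is defined
on the fixed set of the element $\vartheta$. This set is the preimage of a closed
submanifold $M_\vartheta\subseteq M$. On it $B_{\vartheta,j}$ is smooth by (b),
since $h_x$ can locally be chosen smoothly.

The coefficients of the expansion are unique, because the sequences
$(e^{\imath n\vartheta_g})_n$ are periodic and linearly independent. Now
$\Pi_n(x,x)$ is real and constant on the fibers of $p$, and
$D_x(-\vartheta)=\overline{D_x(\vartheta)}$. Hence $B_{\vartheta,j}$ descends to
$M_\vartheta$ and $B_{-\vartheta,j}=\overline{B_{\vartheta,j}}$. We extend these
functions smoothly to $M$, preserving this relation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
We have $\dim H(X)_n=\int_M\Pi_n(x,x)\,\dd V_M$. Finitely many of the
neighborhoods in Proposition \ref{prop:local} cover $X$, and $\Re\Psi_g\le0$. So
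$(\pi/n)^d\,\Pi_n(x,x)$ is bounded uniformly in $n$ and $x$. By Theorem
\ref{thm:diagonal} it tends to $(2\lambda(x))^{-(d+1)}$ wherever $G_x$ is trivial,
hence almost everywhere. Dominated convergence gives the result.
\end{proof}

\end{document}
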